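\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\WA}{\mathsf{WA}}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathsf m}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\inn}{\mathsf{int}}
\let\le\leqslant
\let\ge\geqslant
\title{Ancona's property and small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gerasimov and Potyagailo conjectured that a group is hyperbolic as soon as one finitely supported symmetric random walk on it satisfies Ancona's inequality along word geodesics. We prove this, with no restriction on the constant in the inequality, for nearest-neighbour walks on $C'(1/6)$ groups, and for all such walks on $C'(1/30)$ groups with pieces of sublinear length.

We also show that the conjecture becomes false if the constant is allowed to grow, however slowly. For every function $\omega\to\infty$ there is a non-hyperbolic group on which every finitely supported symmetric walk satisfies Ancona's inequality with a constant of order $\omega(d(x,z))$. This rests on an Ancona inequality with three intermediate points instead of one. It holds uniformly on every group of the second class, and implies that each point of the Martin boundary is a combination of at most three minimal points.
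\end{abstract}
\maketitle

\section{Introduction}
\subsection{History and description of the results}
Call a probability measure $\mu$ on a group $G$ \emph{admissible} if it is symmetric and its support is a finite generating set. If the walk is transient, the trajectories from $x$ to $z$ have a finite total weight $\Gr(x,z)$. Normalizing the weights gives a \emph{random path} from $x$ to $z$, with law $\PP_{x,z}$. Ancona \cite{Anc87,Anc88} proved that every admissible measure on a nonelementary hyperbolic group has the following property for some $\varepsilon<1$.
\smallskip

$\WA_\varepsilon$: \textsl{whenever $y$ lies on a geodesic from $x$ to $z$ for the word metric $d_\mu$ of the support of $\mu$, the random path from $x$ to $z$ visits $y$ with probability at least $1-\varepsilon$.}
\smallskip

Equivalently, $\Gr(x,z)\le C\,\Gr(x,y)\Gr(y,z)$ for these triples. Ancona deduced that the Martin and Gromov boundaries coincide. The inequality was later extended up to the spectral radius \cite{GL13,Go14}, to triples that are separated in a Floyd metric \cite{GGPY21}, and to Morse geodesics \cite{LY25}. Gerasimov and Potyagailo proposed a converse.
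\smallskip

\textbf{Conjecture} \cite{GP25}. \textsl{If some admissible measure on $G$ satisfies $\WA_\varepsilon$ for some $\varepsilon<1$, then $G$ is hyperbolic.}
\smallskip

Their partial answer assumes that $G$ is nonamenable and that the random path meets a ball of fixed radius about $y$ with probability close to one. A single wide bigon contradicts such a hypothesis. For larger $\varepsilon$ a wide bigon is no obstacle, since each of its sides may carry half of the probability. The obvious candidates for a counterexample are therefore groups whose Cayley graphs consist of longer and longer cycles that barely touch each other: infinitely presented small cancellation groups. We show that they miss being counterexamples by an arbitrarily small margin.

Let $G=\langle\mathcal A\mid\mathcal R\rangle$ with $\mathcal A$ finite, and let $p(R)$ be the length of the longest piece in the relator $R$. We call the presentation \emph{thin} if it satisfies $C'(1/30)$ and $p(R)/|R|\to0$ as $|R|\to\infty$. Throughout, $G$ is assumed not to be virtually cyclic, and $d$ is the word metric of $\mathcal A$. Our first result proves the conjecture for these groups, for every $\varepsilon$.
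\smallskip

\textbf{Theorem 3} (Section 6). \textsl{Let $G=\langle\mathcal A\mid\mathcal R\rangle$ satisfy $C'(1/6)$ and let $\mu$ be admissible. Suppose that $d_\mu=d$ or that the presentation is thin. Then $\WA_\varepsilon$ holds for some $\varepsilon<1$ if and only if $G$ is hyperbolic.}
\smallskip

The second result says that no bound weaker than a constant characterizes hyperbolicity, even when it is required of all admissible measures at once.
\smallskip

\textbf{Theorem 2} (Section 5). \textsl{Let $\omega:\mathbb N\to[1,\infty)$ tend to infinity. If the sequence $(m_n)$ grows fast enough, then the group
$$G=\langle a,b\mid (a^nb)^{m_n},\ n\ge1\rangle$$
is not hyperbolic, and yet for every admissible $\mu$ there is $c>0$ such that
$$\PP_{x,z}\{\psi\text{ visits }y\}\ge\frac{c}{\omega(d_\mu(x,z))}$$
whenever $y$ lies on a $d_\mu$-geodesic from $x$ to $z$.}
\smallskip

These presentations are thin, so by Theorem 3 the factor $\omega$ cannot be removed for any $\mu$. What does hold with a uniform constant is the following form of Ancona's theorem.
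\smallskip

\textbf{Theorem 1} (Section 5). \textsl{Let $G$ have a thin presentation and let $\mu$ be admissible. There is $C$ with the following property. If $y$ lies on a $d$-geodesic from $x$ to $z$, then there is a set $A\ni y$ of at most three vertices, all at distance $d(x,y)$ from $x$, such that
$$\Gr(x,z)\le C\sum_{w\in A}\Gr(x,w)\Gr(w,z),$$
and the random path misses the $r$-neighbourhood of $A$ with probability at most $Ce^{-r}$, for every $r\ge0$.}
\smallskip

In particular, at each distance $t\le d(x,z)$ from $x$ some vertex is visited with probability bounded below. So this variant of $\WA$ does not imply hyperbolicity either.
\smallskip

\textbf{Corollary.} \textsl{Under the hypotheses of Theorem 1, every point of the Martin boundary is a convex combination of at most three minimal points.}
\smallskip

We do not settle the conjecture for arbitrary groups. The proof of Theorem 3 needs chains of long relator cycles to be convex, and we do not know how to dispense with this.

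The obstruction behind Theorem 3 is not the number of vertices on geodesics from $x$ to $z$. For $C'(1/8)$ groups that number is linear in $d(x,z)$ \cite{Ho26}. We follow the cut locus of a point from one relator cycle into the next. Since there are finitely many generators, this can be done forever with cycles of bounded length and long overlaps. The overlaps are the rungs of a ladder, and $\WA$ forces the random path to cross many rungs, although it rarely crosses two.

Pigeonhole arguments on parallel geodesics go back to \cite{Pap95} and are applied to ladders in \cite{EPT22}. The diagram arguments are of a classical type \cite{St90,MW02}; the relation between short overlaps with relators and contraction is studied in \cite{ACGH19}. The closest earlier result to Proposition 4 below is the inequality of Liu and Yang \cite{LY25} around narrow points of Morse subsets. We need separating sets of unbounded diameter. Lacunary presentations like those of Theorem 2 appear in \cite{TV00}.

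\subsection{The structure of the article}
Section 2 fixes the notation and collects standard facts. In Section 3 we build a convex subgraph around each geodesic. Section 4 proves an Ancona inequality across any finite set that separates such a subgraph. Theorems 1 and 2 are deduced in Section 5, and Theorem 3 is proved in Section 6.

\section{Conventions and notation}
\subsection{General conventions}
For a metric $\mm$, the \emph{excess} of $y$ between $x$ and $z$ is
$$\Delta_\mm(y;x,z)=\mm(x,y)+\mm(y,z)-\mm(x,z).$$
Moving one of the three points by $t$ changes it by at most $2t$.

We write $X$ for the Cayley graph of $(G,\mathcal A)$. Unless stated otherwise, paths, geodesics and the closed neighbourhoods $N_r(\cdot)$ refer to $X$ and $d$. A subgraph is \emph{convex} if it contains every geodesic between two of its vertices. A set of vertices \emph{separates $x$ from $z$ in $Y$} if it meets every path in $Y$ from $x$ to $z$; it may contain $x$ or $z$.

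To \emph{erase the loops} of a path, start at its first vertex, jump to the last visit of that vertex, follow the next edge, and repeat. The result is a simple path whose vertices keep their order. A concatenation of $\nu$ geodesics becomes a concatenation of at most $\nu$ geodesics.

\subsection{Small cancellation}
The set $\mathcal R$ consists of cyclically reduced words and is closed under inversion and cyclic permutation. A \emph{piece} is a common initial segment of two distinct elements of $\mathcal R$, and $p(R)$ is the greatest length of a piece in the cyclic word $R$. Condition $C'(\lambda)$ means that $p(R)<\lambda|R|$ for all $R$. We always assume $C'(1/6)$.

We use the following standard facts \cite{LS77,St90}. Every relator labels simple closed paths in $X$; their images are the \emph{cells}. A path common to two distinct cells is labelled by a piece. If $\mathcal R$ is finite then $G$ is hyperbolic, and otherwise $G$ is not finitely presented. Moreover $G$, not being virtually cyclic, is acylindrically hyperbolic \cite{GS18} and hence nonamenable.

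\subsection{Diagrams}
Let $\mathcal D$ be a reduced van Kampen diagram that is a topological disc with at least two faces. Its \emph{arcs} are the maximal paths whose inner vertices have degree two. Interior arcs are labelled by pieces. Let $\ext(\Pi)$ and $\inn(\Pi)$ be the numbers of exterior and interior arcs of a face $\Pi$, and put $\kappa(\Pi)=6-2\,\ext(\Pi)-\inn(\Pi)$. Euler's formula gives
\begin{equation}\label{curv}
\sum\nolimits_\Pi\kappa(\Pi)\ge6 .
\end{equation}
Face boundaries are embedded, so $\inn(\Pi)\ge\ext(\Pi)$. Also $\inn(\Pi)\ge7$ if $\ext(\Pi)=0$. Hence $\kappa(\Pi)\le3$ always, and $\kappa(\Pi)>0$ only if $\ext(\Pi)=1$ and $\inn(\Pi)\le3$.

Under $C'(\lambda)$, deleting such a face shortens the boundary by at least $(1-6\lambda)|\Pi|$, where $|\Pi|$ is the perimeter. Induction over the disc components that remain gives, for every reduced disc diagram,
\begin{equation}\label{iso}
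(1-6\lambda)\sum\nolimits_\Pi|\Pi|\le|\partial\mathcal D| .
\end{equation}

\begin{lem}
Let $Y\subset X$ be a connected subgraph. Let $\sigma$ be a simple path with distinct endpoints in $Y$, and with no edge or inner vertex in $Y$. Then there are a path $\tau$ in $Y$ and a reduced disc diagram with boundary $\sigma\tau^{-1}$ in which no face having an edge on $\tau$ is mapped into $Y$.
\end{lem}
\begin{proof}
Over all $\tau$ and all diagrams, minimize the number of faces and then $|\tau|$. The diagram is then reduced. If a face mapped into $Y$ had an edge on $\tau$, we could push $\tau$ across it. If the boundary passed twice through a vertex, both passages would be on $\tau$, and we could delete the subdiagram between them. So the diagram is a disc.
\end{proof}

\subsection{Trajectories and the Green metric}
A \emph{trajectory} is a sequence $g_0,\dots,g_n$ in $G$ whose \emph{weight} $\prod\mu(g_i^{-1}g_{i+1})$ is positive. Let $\iota$ be the neutral element. The number $F(x,y)=\Gr(x,y)/\Gr(\iota,\iota)$ is the total weight of the trajectories from $x$ that end at their first visit to $y$. The \emph{Green metric} $d_G=-\ln F$ is a left-invariant metric \cite{BB07}. We write $\Delta_G$, $\Delta_\mu$, $\Delta_d$ for the excesses in $d_G$, $d_\mu$, $d$. Cutting trajectories at first visits gives, for $y\ne y'$,
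\begin{align}
\PP_{x,z}\{\psi\text{ visits }y\}&=e^{-\Delta_G(y;x,z)},\label{one}\\
\PP_{x,z}\{\psi\text{ visits $y$ and later }y'\}&=e^{\,d_G(x,z)-d_G(x,y)-d_G(y,y')-d_G(y',z)}.\label{two}
\end{align}
Thus $\WA_\varepsilon$ for some $\varepsilon<1$ means that $\Delta_G$ is bounded on the triples with $\Delta_\mu=0$.

By Kesten's theorem \cite{Kes59} there is $\rho<1$ such that the trajectories with $n$ steps from $x$ to $y$ have total weight at most $\rho^n$. Hence we can fix an integer $k\ge1$ with
\begin{equation}\label{qi}
d/k\le d_\mu\le kd,\qquad d/k-k\le d_G\le kd .
\end{equation}
In particular, moving an argument of $\Gr$, or of a positive harmonic function, by a distance $t$ changes its value by a factor at most $e^{kt}$ (Harnack's inequality).

\section{Convex subgraphs}
\subsection{A criterion of convexity}
Call a connected subgraph $Y$ \emph{closed} if, for every cell $R\not\subset Y$, each arc of $R$ lying in $Y$ is shorter than $|R|/3$.

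\begin{prop}
Closed subgraphs are convex.
\end{prop}
\begin{proof}
Otherwise some geodesic $\sigma$ satisfies the hypothesis of the Lemma in 2.3. In the resulting diagram, a subpath of the boundary of a face $\Pi$ has length at most $|\Pi|/2$ if it lies on $\sigma$, and less than $|\Pi|/3$ if it lies on $\tau$. So there are at least two faces.

If $\kappa(\Pi)>0$, the exterior arc of $\Pi$ is longer than $|\Pi|/2$, so it contains an endpoint of $\sigma$ in its interior. By \eqref{curv} there are exactly two such faces, each containing one endpoint and each having $\inn(\Pi)=1$. Their exterior arcs are longer than $\frac56|\Pi|=\frac12|\Pi|+\frac13|\Pi|$, a contradiction.
\end{proof}

In particular cells are convex. Therefore a cell $R$ meets a geodesic, or a convex subgraph not containing $R$, in a single arc or not at all. Two distinct cells $R,R'$ have at most $\min\{p(R),p(R')\}$ common edges. Under $C'(1/30)$, a connected union of at most three cells is closed, hence convex.

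\subsection{The carrier of a geodesic}
From here to the end of Section 5 the presentation is thin. Put
$$\beta(R)=\max\{3p(R),\sqrt{|R|}/10\},\qquad q(R)=\beta(R)+2p(R).$$
Then $q(R)<|R|/6$, and $q(R)/|R|\to0$. Call a connected subgraph $Y$ \emph{tight} if, for every cell $R\not\subset Y$, each arc of $R$ lying in $Y$ has length at most $q(R)$. Tight subgraphs are convex, and each cell is tight.

Let $\gamma$ be a geodesic from $x$ to $z$, identified with the interval $[0,d(x,z)]$. Its \emph{carrier} $Y$ is the union of $\gamma$ and all cells $R$ for which the segment $R\cap\gamma$ is longer than $\beta(R)$. None of these segments contains another. So we can list the cells as $R_1,\dots,R_l$ with $R_i\cap\gamma=[u_i,v_i]$, where both $u_i$ and $v_i$ increase strictly. Put
$$Y_i^-=[x,u_i]\cup\bigcup_{j<i}R_j,\qquad Y_i^+=[v_i,z]\cup\bigcup_{j>i}R_j,\qquad A_i^\pm=Y_i^\pm\cap R_i .$$

\begin{prop}
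The carrier is tight. Two of its cells meet only if they are consecutive and their segments meet. The subgraphs $Y_i^-$ and $Y_i^+$ are disjoint, and $A_i^-$, $A_i^+$ are arcs of length at most $p(R_i)$ containing $u_i$, $v_i$ respectively.
\end{prop}
\begin{proof}
Overlaps of cells are pieces, so $v_{i-1}\le u_i+p(R_i)$ and $u_{i+1}\ge v_i-p(R_i)$. As $v_i-u_i>3p(R_i)$, the part of $[u_i,v_i]$ between $v_{i-1}$ and $u_{i+1}$ is longer than $p(R_i)$. In particular, non-consecutive segments are disjoint. If $R_i$ meets $R_j$, their union is convex and so meets $\gamma$ in a connected set. Hence their segments meet. The assertions on $Y_i^\pm$ and $A_i^\pm$ follow.

Let $Q$ be any other cell. Suppose that it meets $R_i$ and $R_j$ with $j\ge i+2$. Then $R_i\cup Q\cup R_j$ is convex, so $[v_i,u_j]\subset Q$. This gives a common arc of $Q$ and $R_{i+1}$ longer than $p(R_{i+1})$, which is impossible. So $Q$ meets at most two cells of the carrier, and it has at most $\beta(Q)+2p(Q)$ edges in $Y$.
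\end{proof}

\section{Ancona's inequality across a cut}
\subsection{Excursions are long}
An \emph{excursion from} $N_D(Y)$ is a trajectory $g_0,\dots,g_n$ with $n\ge1$ whose endpoints, and no other terms, lie in $N_D(Y)$.

\begin{prop}
For every $M\ge1$ there are $D$ and $c$ such that, for every tight $Y$, every excursion $g_0,\dots,g_n$ from $N_D(Y)$ satisfies $d(g_0,g_n)\le n/M+c$.
\end{prop}
\begin{proof}
Put $\theta=1/(8kM)$ and choose $s\ge1$ with $q(R)\le\theta|R|+s$ for all cells. Take an integer $m\ge16sM$ and put $D=km$. If $n\le m$ then $d(g_0,g_n)\le D$, so assume $n>m$.

Join consecutive terms of $g_0,g_m,g_{2m},\dots,g_n$ by geodesics. Each has length at most $D$ and an endpoint outside $N_D(Y)$, so it misses $Y$. Add shortest paths from $g_0$ and $g_n$ to $Y$, ending at $u$ and $v$. If $u=v$ then $d(g_0,g_n)\le2D$. Otherwise erase the loops. We obtain a path $\sigma$ from $u$ to $v$ as in the Lemma in 2.3. It has length at most $kn+2D$ and consists of $\nu\le n/m+3$ geodesics. Take the path $\tau$ and the diagram given by the Lemma.

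We claim that at most $4(\nu+1)$ faces have an edge on $\tau$. We may assume that there are at least two faces. Call a face \emph{special} if one of its exterior arcs contains in its interior an endpoint of one of the $\nu$ geodesics. There are at most $\nu+1$ special faces.

An exterior arc of a non-special face $\Pi$ has length at most $|\Pi|/2$, so $\kappa(\Pi)\le0$. By $C'(1/30)$, equality forces $\ext(\Pi)=\inn(\Pi)=2$. This is impossible if one of the exterior arcs lies on $\tau$, because $\frac16+\frac12+\frac2{30}<1$. So non-special faces with an edge on $\tau$ have $\kappa\le-1$. By \eqref{curv} there are at most $3(\nu+1)$ of them, which proves the claim.

A face $\Pi$ has at most $\theta|\Pi|+s$ edges on $\tau$, because its cell meets $Y$ in a single arc. By \eqref{iso},
$$|\tau|\le2\theta(|\sigma|+|\tau|)+4s(\nu+1).$$
Hence $|\tau|\le4\theta|\sigma|+8s(\nu+1)\le n/M+8\theta D+32s$. Finally, $d(g_0,g_n)\le|\tau|+2D$.
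\end{proof}

\subsection{Cuts}
\begin{prop}
There is $C$ with the following property. Let $Y$ be tight, let $x,z\in Y$, and let a finite set $A\subset Y$ separate $x$ from $z$ in $Y$. Then:
\begin{itemize}
\item[(a)] $\Gr(x,z)\le C\sum_{w\in A}\Gr(x,w)\Gr(w,z)$, and $\PP_{x,z}\{\psi\text{ misses }N_r(A)\}\le C|A|e^{-r}$ for all $r\ge0$.
\item[(b)] Every $d_\mu$-geodesic $g_0,\dots,g_n$ from $x$ to $z$ lies in $N_C(Y)$. There is a simple path in $Y$ from $x$ to $z$ whose successive vertices lie within distance $C$ of terms $g_i$ with nondecreasing indices.
\item[(c)] For $\mm=d_G$ and for $\mm=d_\mu$, some $w\in A$ has $\Delta_\mm(w;x,z)\le C+\ln|A|$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume $x\ne z$. Let $B=2|\mathcal A|+1$, so that a ball of radius $j$ has at most $B^j$ vertices. Choose $M\ge2k$ with
$$\rho^MB^2e^k\le e^{-1},$$
and then take $D$ and $c$ from Proposition 3.

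A trajectory from $x$ to $z$ is a concatenation of excursions from $N_D(Y)$. Replace the endpoints of these excursions by nearest vertices of $Y$, and join consecutive ones by geodesics. By convexity this gives a path in $Y$ from $x$ to $z$, which we call the \emph{trace}. The trace meets $A$. So there are an excursion, say from $u$ to $v$, and a vertex $w\in A$ such that
\begin{equation}\label{cross}
d(u,w)+d(w,v)\le j+4D,\qquad\text{where } j=d(u,v).
\end{equation}

Fix $w$ and $j$. There are at most $B^{2(j+4D)}$ pairs $(u,v)$ as in \eqref{cross}. For each of them, Harnack's inequality gives
$$\Gr(x,u)\Gr(v,z)\le e^{k(j+4D)}\Gr(x,w)\Gr(w,z).$$
The excursions from $u$ to $v$ have at least $M(j-c)$ steps, so their total weight is at most $\rho^{M(j-c)}/(1-\rho)$. By the choice of $M$, the trajectories that admit these $w$ and $j$ have total weight at most
$$C'e^{-j}\,\Gr(x,w)\Gr(w,z),$$
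with $C'$ independent of $Y,x,z,w,j$. Summing over $w$ and $j$ proves the first inequality of (a). If the trajectory misses $N_r(A)$, then $j\ge r-4D$ by \eqref{cross}. Since $\Gr(x,w)\Gr(w,z)\le\Gr(\iota,\iota)\Gr(x,z)$, the second inequality follows.

If an excursion with $n'$ steps is part of a $d_\mu$-geodesic, then $n'\le k(n'/M+c)$, so $n'\le2kc$. Erasing the loops of the trace now proves (b). Part (c) follows from (a) for $d_G$ and from (b) for $d_\mu$, after enlarging $C$.
\end{proof}

\section{Proof of Theorems 1 and 2}
\subsection{Three points suffice}
Let $Y$ be the carrier of a geodesic from $x$ to $z$ through $y$, and put $t=d(x,y)$. By Propositions 2 and 4(a), it is enough to separate $x$ from $z$ in $Y$ by at most three vertices at distance $t$ from $x$, one of them being $y$. For $t=0$ take $A=\{x\}$.

Let $t\ge1$. The vertices of $Y$ at distance less than $t$ from $x$ span a subgraph $U$, which is connected because $Y$ is convex. Let $V$ be the component containing $z$ of the subgraph spanned by the other vertices. Every other component is adjacent to $U$, so the complement of $V$ is connected. Hence the edges leaving $V$ form a minimal edge cut. Let $A$ be the set of their endpoints in $V$. These vertices are at distance $t$ from $x$, they include $y$, and they separate $x$ from $z$.

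By Proposition 2, $Y$ is a row of cells, consecutive ones being glued along an arc or joined by a segment. So it is a plane graph whose bounded faces are the $R_i$. A minimal edge cut corresponds to a simple cycle of the dual graph. If that cycle had four or more edges, it would pass successively through some $R_{i-1},R_i,R_{i+1}$. Then $A_i^-$ and $A_i^+$ would both contain a vertex at distance $t$ from $x$. This gives $v_i-p(R_i)\le t\le u_i+p(R_i)$, contrary to $v_i-u_i>3p(R_i)$. Hence $|A|\le3$, and Theorem 1 is proved.

\subsection{The Martin boundary}
We prove the Corollary; see \cite[\S24]{Wo00} for the theory used. A point of the Martin boundary is a positive harmonic function $f=\lim F(\cdot,z_n)/F(\iota,z_n)$. Let $\PP^f$ be the law of the Doob transform of the walk by $f$, started at $\iota$.

For a finite set $B$, decomposition at the first visit to $B$ shows that the $\PP_{\iota,z_n}$-probability of meeting $B$ tends to the $\PP^f$-probability. Apply Theorem 1 and pass to subsequences. For each $t$ we get a set $A_t$ of at most three vertices at distance $t$ from $\iota$ with
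$$\PP^f\{\text{the walk misses }N_r(A_t)\}\le Ce^{-r}\qquad(r\ge0).$$

Let $\nu$ be the measure on the minimal boundary that represents $f$. Suppose that it is not carried by three points. Split the minimal boundary into four Borel sets $E_j$ of positive measure, and let $f=f_1+\dots+f_4$ be the corresponding decomposition. Under $\PP^f$ the walk converges to a point of law $\nu$, and along the walk $f_j/f$ tends to the indicator that this point is in $E_j$.

Choose $r$ with $Ce^{-r}<\min_j\nu(E_j)$, and $\eta>0$ with $(1-\eta)e^{-4kr}>\eta$. The walk cannot reach $N_r(A_t)$ before time $(t-r)/k$. So for large $t$ and each $j$ there is $y_j\in N_r(A_t)$ with $(f_j/f)(y_j)>1-\eta$. Two of the four points, say $y_1$ and $y_2$, are at distance at most $2r$. Harnack's inequality gives $(f_2/f)(y_1)>\eta$. Then $f_1+f_2>f$ at $y_1$, a contradiction.

\subsection{The groups of Theorem 2}
Put $m_0=60$. Let $m_n>m_{n-1}$ be so large that
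\begin{equation}\label{fast}
\omega(s)\ge\exp(n^2m_{n-1})\qquad\text{for all }s\ge\sqrt{m_n}/(10n).
\end{equation}
We say that the relator $(a^nb)^{m_n}$ and its cells have \emph{index} $n$. A subword containing two letters $b$, or two letters $b^{-1}$, determines the index and the position modulo the period. So a piece contains at most one such letter, and $p(R)\le2n+1$ for $R$ of index $n$. The presentation is therefore thin, and $G$ is not finitely presented.

Fix an admissible $\mu$. The constants implied by $O(\cdot)$ below depend only on $G$ and $\mu$.

\begin{lem}
If $u,y,v$ lie on a cell $R$ of index $n$, then $\Delta_G(y;u,v)\le k^2\Delta_\mu(y;u,v)+O(n)$.
\end{lem}
\begin{proof}
Let $\mm$ be $d_G$ or $d_\mu$. Apply Proposition 4(c) to the tight subgraph $R$ and to sets of at most two vertices, and put $C_1=C+\ln2$. Cut $R$ into two arcs of length at least $\lfloor|R|/2\rfloor$. One vertex from each arc gives a set separating their common endpoints. Hence one of the arcs, say $o_0,\dots,o_l$, satisfies $\Delta_\mm(o_i;o_0,o_l)\le C_1$ for all $i$.

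Let $0\le i\le j\le l$. The set $\{o_i,o_l\}$ separates $o_0$ from $o_j$ in $R$. So $\Delta_\mm(o_i;o_0,o_j)\le C_1$ or $\Delta_\mm(o_l;o_0,o_j)\le C_1$. In the second case, adding $\Delta_\mm(o_j;o_0,o_l)\le C_1$ gives $\mm(o_j,o_l)\le C_1$. In both cases
\begin{equation}\label{her}
\Delta_\mm(o_i;o_0,o_j)\le3C_1 .
\end{equation}

Put $g(j)=\mm(o_0,o_j)$ for $0\le j\le|R|/2$. An element of $G$ rotates $R$ through $n+1$ edges. Therefore $\mm(w,w')=g(d(w,w'))+O(n)$ for all $w,w'\in R$. With \eqref{her} this yields
$$g(i+j)=g(i)+g(j)+O(n)\qquad(i+j\le|R|/2).$$
Now let $i=d(u,y)$ and $j=d(y,v)$, and write $d(u,v)=i'+j'$ with $0\le i'\le i$ and $0\le j'\le j$. Then
$$\Delta_\mm(y;u,v)=g(i-i')+g(j-j')+O(n),$$
and $(i-i')+(j-j')=\Delta_d(y;u,v)$. By \eqref{qi}, $\Delta_G\le k\Delta_d+O(n)$ and $\Delta_d\le k\Delta_\mu+O(n)$.
\end{proof}

\subsection{Proof of Theorem 2}
Let $Y$ be the carrier of a geodesic from $x$ to $z$. Let $n$ be the largest index of its cells, and put $W=nm_{n-1}$. If the carrier has no cells, put $W=1$. The cells of index less than $n$ have length at most $W$, and $p(R_i)\le W$ for every $i$. We claim that
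\begin{equation}\label{comp}
\Delta_G(y;x,z)\le k^2\Delta_\mu(y;x,z)+O(W)\qquad\text{for all }y\in Y.
\end{equation}

If $y$ lies on no cell of the carrier, then $\{y\}$ separates $x$ from $z$, and Proposition 4(c) applies. Let $y\in R_i$. By Proposition 2, the arc $A_i^-$ separates $x$ from $y$ and from $z$, while $A_i^+$ separates $z$ from $y$ and from $u_i$. These arcs contain $u_i$ and $v_i$ respectively and have length at most $W$. So for $\mm=d_G$ and $\mm=d_\mu$, Proposition 4(c) gives
\begin{align*}
\mm(x,y)&=\mm(x,u_i)+\mm(u_i,y)+O(W),\\
\mm(y,z)&=\mm(y,v_i)+\mm(v_i,z)+O(W),\\
\mm(x,z)&=\mm(x,u_i)+\mm(u_i,v_i)+\mm(v_i,z)+O(W).
\end{align*}
Hence $\Delta_\mm(y;x,z)=\Delta_\mm(y;u_i,v_i)+O(W)$. If the index of $R_i$ is less than $n$, the right side is $O(W)$. If it is $n$, we use the Lemma. This proves \eqref{comp}.

Now let $y$ lie on a $d_\mu$-geodesic from $x$ to $z$. By Proposition 4(b) it is within distance $C$ of $Y$. So \eqref{comp} gives $\Delta_G(y;x,z)\le C_2W$, with $C_2$ depending only on $G$ and $\mu$.

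If there are no cells, or if $n<\max\{k,C_2\}$, this bound is a constant. Otherwise, the geodesic shares more than $\sqrt{m_n}/10$ edges with a cell, so $d_\mu(x,z)\ge\sqrt{m_n}/(10n)$. Then \eqref{fast} gives $e^{C_2W}\le\omega(d_\mu(x,z))$. By \eqref{one}, Theorem 2 is proved.

\section{Proof of Theorem 3}
If $G$ is hyperbolic, Ancona's theorem applies. So we assume that $\mathcal R$ is infinite and that $\WA_\varepsilon$ holds for some $\varepsilon<1$, and we seek a contradiction.

\subsection{Ladders}
A \emph{ladder} is a union of cells $R_0,\dots,R_l$ with the following properties.
\begin{itemize}
\item Non-consecutive cells are disjoint.
\item Each $P_i=R_{i-1}\cap R_i$ is an arc with distinct endpoints $a_i,b_i$, called a \emph{rung}.
\item For $0<i<l$, the rest of $R_i$ consists of two \emph{rails}, from $a_i$ to $a_{i+1}$ and from $b_i$ to $b_{i+1}$, both longer than $p(R_i)$.
\end{itemize}
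Consecutive cells of a ladder again form a ladder.

An arc of any other cell $Q$ cannot contain a rail. If it lies in the ladder, it therefore lies in two consecutive cells and has length at most $2p(Q)$. So ladders are closed, and they are tight when the presentation is thin.

\begin{lem}
There is $c$ such that any two vertices of any ladder $Y$ are joined by a simple path in $Y$ with $\Delta_G(y_2;y_1,y_3)\le c$ for all vertices $y_1,y_2,y_3$ lying on it in this order. If $d_\mu=d$, the path may be taken to be a geodesic.
\end{lem}
\begin{proof}
If $d_\mu=d$, use Proposition 1 and $\WA_\varepsilon$. If the presentation is thin, use Proposition 4(b) and $\WA_\varepsilon$.
\end{proof}

We call the paths given by this lemma \emph{straight}.

\subsection{The parameters}
Put $c_1=c+2k$ and $c_2=4c+2c_1$. Fix an integer $N\ge3e^{c_2}$. Then fix an integer $\ell\ge1$ so large that $E=\ell/k-k$ satisfies
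\begin{equation}\label{par}
N^2e^{c_2-2E}\le1 .
\end{equation}
In particular $2E>c+c_1$.

Let $\mathcal W$ be the set of words of length $2\ell$ that begin infinitely many elements of $\mathcal R$. There are finitely many words of length $2\ell$. So for large $n_1$, every relator of length at least $n_1$ begins with a word of $\mathcal W$. In the thin case we also take $n_1$ so large that
\begin{equation}\label{big}
\frac{|R|}{3k}-k-c-c_1\ge3k\,p(R)\quad\text{and}\quad|R|\ge12\qquad\text{whenever }|R|\ge n_1 .
\end{equation}
For each word of $\mathcal W$, choose two relators that begin with it and have different lengths, both at least $n_1$. Let $n_2$ be the greatest length chosen.

Call a cell \emph{usable} if its length is in $[n_1,n_2]$. By construction, every arc of length $2\ell$ on a usable cell lies on a second usable cell. In particular $p(R)\ge2\ell$ for usable $R$.

\subsection{Following the cut locus}
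Take a usable cell $R_0$ and a vertex $x$ on it. Put $h=d_G(x,\cdot)$. We construct usable cells $R_1,R_2,\dots$ such that each $Y_i=R_0\cup\dots\cup R_i$ is a ladder, together with vertices $o_i\in P_i$ for $i\ge1$ such that
\begin{equation}\label{summit}
d_G(w,o_i)\ge E\quad\text{and}\quad h(o_i)\ge h(w)+d_G(w,o_i)-c_1\qquad\text{for }w\in\{a_i,b_i\}.
\end{equation}
So $h$ has a high peak inside every rung.

Suppose that $Y_i$ is constructed. Let $J$ be the arc of $R_i$ from $a_i$ to $b_i$ complementary to $P_i$. For $i=0$ put $P_0=\{x\}$ and $a_0=b_0=x$, and let $J$ go once round $R_0$.

For each vertex $y$ of $J$ choose a straight path in $Y_i$ from $x$ to $y$. It ends with the part of $J$ from $a_i$ to $y$ (\emph{type $a$}) or with the part from $b_i$ to $y$ (\emph{type $b$}). We give the first vertex of $J$ type $a$ and the last one type $b$. Then some vertex $o$ of type $a$ is followed on $J$ by a vertex $o'$ of type $b$. Every $w\in J$ lies on the straight path to $o$ or on the one to $o'$. Hence
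\begin{equation}\label{peak}
h(o)\ge h(w)+d_G(w,o)-c_1\qquad\text{for all }w\in J.
\end{equation}

Let $l_a$ and $l_b$ be the lengths of the parts of $J$ from $o$ to $a_i$ and to $b_i$. Thus $l_a+l_b=|R_i|-|P_i|$. We claim that
\begin{equation}\label{far}
l_a,\ l_b\ge2p(R_i).
\end{equation}

Suppose first that $d_\mu=d$. Straight paths are then geodesics, so $d(x,o)=d(x,a_i)+l_a$ and $d(x,o')=d(x,b_i)+l_b-1$. Hence $|l_a-l_b|\le|P_i|+2$. Both lengths are therefore at least $|R_i|/2-|P_i|-1$, which exceeds $2p(R_i)-1$ by $C'(1/6)$.

Suppose now that the presentation is thin. As $l_a+l_b\ge\frac56|R_i|$, some $w\in J$ has $d(w,o)\ge|R_i|/3$. The straight path from $x$ to $w$ passes through $a_i$ or $b_i$, so $h(w)\ge h(a_i)-k\,p(R_i)-c$. By \eqref{qi}, \eqref{peak} and \eqref{big},
$$k\,l_a\ge h(o)-h(a_i)\ge\frac{|R_i|}{3k}-k-k\,p(R_i)-c-c_1\ge2k\,p(R_i).$$
The same holds for $l_b$. This proves \eqref{far}.

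Put $o_{i+1}=o$. Let $R_{i+1}\ne R_i$ be a usable cell containing the arc of $R_i$ of length $2\ell$ centred at $o$. The arc $P_{i+1}=R_i\cap R_{i+1}$ has length at most $p(R_i)$. So it extends at least $\ell$ and at most $p(R_i)-\ell$ on each side of $o$. By \eqref{far} it lies inside $J$ and leaves two rails longer than $p(R_i)$. Name its endpoints $a_{i+1},b_{i+1}$ accordingly.

Since $Y_i$ is convex, $R_{i+1}\cap Y_i$ is connected, and hence equals $P_{i+1}$. So $Y_{i+1}$ is a ladder. Finally, \eqref{summit} follows from \eqref{qi} and \eqref{peak}.

\subsection{The rails are straight}
A straight path starting at $x$ cannot traverse a rung. Indeed, suppose that it crosses $P_i$ and leaves it at the endpoint $w$. Then \eqref{summit} gives
$$h(w)\ge h(o_i)+d_G(o_i,w)-c\ge h(w)+2E-c-c_1>h(w).$$
So the straight path in $Y_{j-1}$ from $x$ to $a_j$ runs along the rails through $a_1,\dots,a_j$, and likewise for $b_j$. Therefore, for $1\le i\le j$,
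\begin{equation}\label{rails}
d_G(a_i,a_j)\le h(a_j)-h(a_i)+c,\qquad d_G(b_i,b_j)\le h(b_j)-h(b_i)+c .
\end{equation}

\subsection{Many likely rungs}
Put $s_i=d_G(o_i,b_i)$. Since $d(o_i,b_i)\le n_2$ and $d_G$ is left-invariant, these numbers take finitely many values. Let $s$ be the least value taken infinitely often. Choose $i_1<\dots<i_N$ with $s_{i_1}=\dots=s_{i_N}=s$ and with $s_j\ge s$ for all $j\ge i_1$. Put
$$I=\{i_1,\dots,i_N\},\qquad x'=a_{i_1},\qquad z'=b_{i_N}.$$

A straight path from $x'$ to $z'$ in the ladder $R_{i_1}\cup\dots\cup R_{i_N-1}$ traverses some rung $P_j$, with $j\ge i_1$, from $a_j$ to $b_j$. As $h$ is $1$-Lipschitz for $d_G$, \eqref{summit} gives
\begin{align*}
d_G(x',z')&\ge d_G(x',o_j)+s_j+d_G(b_j,z')-2c\\
&\ge h(o_j)-h(x')+s_j+h(z')-h(b_j)-2c\\
&\ge h(z')-h(x')+2s-2c-c_1 .
\end{align*}
On the other hand, for $i\in I$, \eqref{rails} and \eqref{summit} give
\begin{equation}\label{up}
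d_G(x',o_i)\le h(o_i)-h(x')+c+c_1 ,
\end{equation}
while \eqref{rails} and $h(o_i)\le h(b_i)+s$ give
$$d_G(o_i,z')\le s+h(z')-h(b_i)+c\le h(z')-h(o_i)+2s+c .$$
Hence $\Delta_G(o_i;x',z')\le c_2$. By \eqref{one},
\begin{equation}\label{likely}
\PP_{x',z'}\{\psi\text{ visits }o_i\}\ge e^{-c_2}\qquad(i\in I).
\end{equation}

\subsection{Two rungs are rarely both crossed}
Let $i,j\in I$ be distinct, in either order. A straight path from $o_i$ to $o_j$ in $Y_{i_N}$ leaves $P_i$ through an endpoint $w$. By \eqref{summit},
$$d_G(o_i,o_j)\ge d_G(o_i,w)+h(o_j)-h(w)-c\ge h(o_j)-h(o_i)+2E-c-c_1 .$$
We also have $d_G(x',o_i)\ge h(o_i)-h(x')$ and $d_G(o_j,z')-d_G(x',z')\ge-d_G(x',o_j)$. Adding these three inequalities and applying \eqref{up} to $j$, we obtain
$$d_G(x',o_i)+d_G(o_i,o_j)+d_G(o_j,z')-d_G(x',z')\ge2E-2c-2c_1\ge2E-c_2 .$$
By \eqref{two}, the random path from $x'$ to $z'$ visits $o_i$ and later $o_j$ with probability at most $e^{c_2-2E}$.

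Inclusion--exclusion, together with \eqref{likely} and \eqref{par}, now gives
$$1\ge\PP_{x',z'}\{\psi\text{ visits some }o_i,\ i\in I\}\ge Ne^{-c_2}-N^2e^{c_2-2E}\ge2 .$$
This contradiction proves Theorem 3.

\end{document}
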